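\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ng}{\mathcal{N}^{\mathrm{gen}}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\AH}{\mathrm{AH}}
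\newcommand{\TN}{\mathrm{TN}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[$D_k$ gravitational instantons as superpositions]{$D_k$ gravitational instantons as superpositions: arbitrary configurations and the optimal error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every $D_k$ ALF gravitational instanton differs from the Gibbons--Hawking metric proposed by Sen by at most $C|x|e^{-|x|}$ in the region $|x|>R$, where $C$ and $R$ are absolute constants. The number, positions and separations of the Taub--NUT centres are arbitrary, and the rate is optimal. When the centres are far from the origin, the remaining core is the Atiyah--Hitchin geometry up to an explicit error. We also extend the smoothness theorem of Schroers and Singer to superpositions of an arbitrary dihedral ALF space with multi-Taub--NUT spaces. The proofs rest on a closed formula for the hyperK\"ahler triple.
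\end{abstract}
\maketitle

\section{Introduction and conclusion}

\subsection{First statement of the main result}
Call a configuration $q=(q_1,\dots,q_k)$ of points of $\RR^3$ \emph{admissible} if $q_\mu\neq\pm q_\nu$ for $\mu\neq\nu$. One of the points may be $0$. Put
\begin{equation}\label{V}
V=1-\frac2{|x|}+\sum_{\nu=1}^k\Big(\frac1{2|x-q_\nu|}+\frac1{2|x+q_\nu|}\Big).
\end{equation}
Over $\{|x|>2\}$ the Gibbons--Hawking Ansatz gives an incomplete hyperK\"ahler $4$-manifold $M_q$. Its metric and its $\RR^3$-valued K\"ahler form, or \emph{triple}, are
\[
g_q=V|\rd x|^2+V^{-1}\alpha^2,\qquad \omega_q=\rd x\wedge\alpha+V*\rd x,\qquad \rd\alpha=*\rd V .
\]
The circle fibres collapse over the NUTs $\pm q_\nu$, and $x\mapsto-x$ lifts to an involution $\iota$ preserving $\omega_q$. Let $M_q(R)$ be the part of $M_q/\iota$ where $|x|>R$. A \emph{$D_k$ ALF gravitational instanton} is a complete connected hyperK\"ahler $4$-manifold asymptotic to $M_q/\iota$, see \cite{CC}. We fix the scale by requiring the circles at infinity to have length $2\pi$.

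Sen \cite{Sen} proposed that such an instanton is obtained from $M_q/\iota$ by inserting the Atiyah--Hitchin manifold at the origin. Schroers and Singer \cite{SS} proved this for $q_\nu=p_\nu/\ve$, where $0,\pm p_1,\dots,\pm p_k$ are fixed and distinct and $\ve$ is below a threshold depending on $k$ and $p$. The following theorem has no small parameter.

\begin{thm}\label{first}
There are absolute constants $R$ and $C$ with the following property. For every $k\geq0$ and every admissible $q$ there are a $D_k$ ALF gravitational instanton $(X_q,g,\omega)$ and an open embedding $F:M_q(R)\to X_q$, whose image has compact complement, such that
\begin{equation}\label{main}
|F^*\omega-\omega_q|_{g_q}+|F^*g-g_q|_{g_q}\leq C|x|e^{-|x|}.
\end{equation}
Every $D_k$ ALF gravitational instanton is isomorphic to some $X_q$. The rate is optimal: for $k=0$ no diffeomorphism $F$ between the ends satisfies $|F^*g-g_q|_{g_q}=o(|x|e^{-|x|})$.
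\end{thm}

\subsection{Motivation}
The interest of Sen's picture is that it describes the places where the curvature is concentrated. The region $M_q(R)$ contains every NUT with $|q_\nu|>R$. There may be any number of these and they may cluster on any hierarchy of scales, so the metrics $g_q$ have no common bound on curvature or injectivity radius. Theorem~\ref{first} says that none of this affects the accuracy of the picture. In particular, for $q_\nu=p_\nu/\ve$ the error near the NUTs is exponentially small in $1/\ve$.

\subsection{An Ansatz built from the Euler top}\label{ansatz}
Let $Z$ be a trace-free real symmetric $3\times3$ matrix with eigenvalues $z_1\geq z_2\geq z_3$. Let $\wp(t)$ and $\zeta(t)$ be the Weierstrass functions with $\dot\wp^2=4\prod(\wp+z_j)$, and let $L=L(Z)$ be the real period, which is infinite if $z_2=z_3$. The odd meromorphic functions $f_j=(\wp+z_j)^{1/2}\sim1/t$ solve Euler's equations
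\[
\dot f_1=-f_2f_3,\qquad \dot f_2=-f_3f_1,\qquad \dot f_3=-f_1f_2 .
\]
They are positive and decreasing on $(0,L/2)$. Under $t\mapsto L-t$ the functions $f_1,f_2$ are unchanged and $f_3$ changes sign.

Identify $\RR^3$ with $\im\HH$, with basis $\bi,\bj,\bi\bj$. For $m>0$ let $\Ng$ be the $(4k+4)$-manifold of matrices $(Z,T_1,\dots,T_k)$ of the form
\begin{equation}\label{gen}
Z=\Ad_h\diag(z_j)\Ad_h^{-1},\qquad T_\nu=\Ad_h\diag(f_j(t_\nu))\Ad_{h_\nu}^{-1},
\end{equation}
where $h,h_\nu$ are unit quaternions, $z_1>z_2>z_3$, $0<t_\nu\neq L/2$, and
\begin{equation}\label{constraint}
\Phi:=L-\sum_\nu t_\nu=m .
\end{equation}
Let $e_j$ be the columns of $\Ad_h$, and let $\sigma_j$ and $\theta_{\nu j}$ be the components of $\sigma=2\bar h\,\rd h$ and $\theta_\nu=2\bar h_\nu\rd h_\nu$. Define
\begin{equation}\label{theta}
\vt=\sum_{j}\Big(W_j\sigma_j-\sum_\nu f_j(t_\nu)\theta_{\nu j}\Big)e_j,\qquad
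W_j=W-\frac{mz_j}2,\qquad W=\sum_\nu\zeta(t_\nu)-2\zeta(L/2).
\end{equation}
Our triple is $\omega=\rd\vt$, and the part of $|x|$ is played by $r=(3z_1/2)^{1/2}$.

\begin{rmk}
Put a unit charge on the conducting elliptic disc with semi-axes $\sqrt{z_1-z_3}\,e_1$ and $\sqrt{z_2-z_3}\,e_2$. Classically, its potential equals $t$ on the ellipsoid with semi-axes $f_j(t)e_j$, and equals $L/2$ on the disc. So if $T_\nu\bi=q_\nu$, $t_\nu<L/2$ and $m=1$, then \eqref{constraint} says that the integral of $V$ against this charge is zero.
\end{rmk}

\subsection{Improved statement of Theorem~\ref{first}}
The group $SO(3)^k$ acts on $\Ng$ by left multiplication of the $h_\nu$. Let $U(1)^k$ be the subgroup of rotations about $\bi$.

\begin{thm}\label{second}
There are absolute constants $R,C,c>0$ for which the following hold.
\begin{enumerate}
\item[(i)] $\Ng$ is open and dense in a hyperK\"ahler manifold $\cN$ with triple $\rd\vt$. For admissible $q$,
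\[
X_{q,m}=\{T_\nu\bi=q_\nu\text{ for all }\nu\}/U(1)^k
\]
is a smooth hyperK\"ahler quotient of $\cN$ on which $r$ is proper. Theorem~\ref{first} holds with $X_q=X_{q,1}$, and the image of $F$ contains $\{r>R+1\}$. In particular $X_{\emptyset,m}$ is the Atiyah--Hitchin moduli space of centred $2$-monopoles, with asymptotic potential $m-2/|x|$.
\item[(ii)] Suppose that $q_{\min}=\min|q_\nu|\geq R$, and put $m_*=1+\sum|q_\nu|^{-1}$. There is an open embedding $F'$ of $\{r<cq_{\min}\}\subset X_{\emptyset,m_*}$ in $X_q$, whose image contains $\{r<cq_{\min}/2\}$, such that
\[
|F'^*\omega-\omega_{\AH}|\leq\frac{Cr^2}{m_*}\sum_\nu\frac1{|q_\nu|^3}\leq\frac{Cr^2}{q_{\min}^2}.
\]
Here $\omega_{\AH}$ and the norm are those of $X_{\emptyset,m_*}$.
\end{enumerate}
\end{thm}

The images of $F$ and $F'$ cover $X_q$ as soon as $q_{\min}$ exceeds an absolute constant.

The main theorem of \cite{SS} also asserts smoothness down to $\ve=0$. We prove this for the families
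\begin{equation}\label{family}
q_\nu(\ve)=p_\nu/\ve+x_\nu,\qquad (p_\mu,x_\mu)\neq\pm(p_\nu,x_\nu)\text{ for }\mu\neq\nu,
\end{equation}
in which the $p_\nu$ may vanish or coincide. Let $q'=(x_\nu:p_\nu=0)$ and $I=[0,\ve_0)$. Following \cite[\S4]{SS}, take $\overline{\RR^3}\times I$ with coordinates $(\ve x,\ve)$, and blow up the points $(0,0)$ and $(\pm p_\nu,0)$. The spaces $M_{q(\ve)}(R')$, for a large fixed $R'$, extend over this base to a manifold with corners $\cW_1$. Its boundary consists of the front face $\partial_0$ over the origin, a front face $\partial_p$ for each pair $\pm p\neq0$ of blown-up points, the lift $\partial_{\rm ad}$ of $\{\ve=0\}$, and spatial infinity $\partial_\infty$. As in \cite{SS}, $T_\phi$ denotes the rescaled tangent bundle along the fibres over $I$. Near $\partial_{\rm ad}\cup\partial_\infty$ it is dual to the span of $\rd x_1,\rd x_2,\rd x_3,\alpha$.

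\begin{thm}\label{third}
For small $\ve_0$, $\cW_1$ is an open subset of a manifold with corners $\cW\to I$ whose fibre over $\ve>0$ is a compactification of $X_{q(\ve)}$. The metrics of the fibres form a smooth metric on $T_\phi$. It restricts to that of $X_{q'}$ on $\partial_0$, to the multi-Taub--NUT metric with centres $\{\pm x_\nu:\pm p_\nu=p\}$ on $\partial_p$, and to $|\rd x|^2+\alpha^2$ on $\partial_{\rm ad}$. At every face other than $\partial_0$ it agrees with $g_{q(\ve)}$ to infinite order.
\end{thm}

The theorem of \cite{SS} is the case in which $x_\nu=0$ and the points $0,\pm p_\nu$ are distinct.

\subsection{Further background}
The $D_k$ ALF metrics were constructed by Cherkis and Kapustin \cite{CK} and classified by Chen and Chen \cite{CC}. Cherkis and Hitchin \cite{CH} and Iona\c s \cite{Io1,Io2} gave local formulae for them. The spectral elliptic curve, and a transcendental constraint on it like \eqref{constraint}, come from those papers, and \cite{Io1} relates the curve to a pencil of conics. Dancer \cite{Da} obtained dihedral ALF spaces as quotients of spaces of Nahm data, and $\cN$ is modelled on the Moore--Tachikawa varieties \cite{MT} of $SU(2)$. Thus neither the existence of the metrics nor their expressibility by elliptic functions is new. We verify \eqref{theta} from scratch because we need it where the spectral curve degenerates.

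For $k=0$ the exponential correction was computed by Gibbons and Manton \cite{GM} from the work of Atiyah and Hitchin \cite{AH}. Bielawski \cite{Bi} proved exponential estimates for well-separated $SU(2)$ monopoles. For fixed $q$, exponential agreement with \eqref{V} outside \emph{some} compact set is stated in \cite{Sen} and recalled in \cite[\S3]{CC}. The expected behaviour in higher dimensions is discussed in \cite{BF}. What is new in Theorem~\ref{first} is that the estimate holds through the NUTs, uniformly over all the moduli spaces at once, and with the optimal rate.

Theorem~\ref{third} was proposed in the Outlook of \cite{SS}. Zhu \cite{Zhu} proved the case in which $q'$ is the single point $0$ and the other NUTs are separated, and left the general case open. Related gluing theorems for other geometries are due to Foscolo \cite{Fo} and Salm \cite{Sa}.

\subsection{Plan}
In \S\ref{triples} we check that $\rd\vt$ is hyperK\"ahler on $\Ng$. In \S\ref{space} we construct $\cN$, using a chart which also contains all the spaces $M_q$. The estimate \eqref{main} is proved in that chart in \S\ref{compare}, and the remaining assertions in \S\ref{completion}. Expansions of elliptic integrals and the proof of optimality are in the appendices.

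\subsection{Outlook}
For a general core $X_{q'}$ we prove smoothness in $\ve$, but not an analogue of Theorem~\ref{second}(ii) with a constant independent of $q'$. It would be interesting to have one. Since our constants do not depend on $k$, it is also natural to try infinite configurations with $\sum|q_\nu|^{-1}<\infty$. We do not treat these.

\section{HyperK\"ahler triples}\label{triples}

\subsection{Elliptic identities}
Put $y=f_1f_2f_3=-\dot\wp/2$. A subscript $\nu$ denotes evaluation at $t_\nu$, as in $f_{\nu j}$, $\wp_\nu$, $y_\nu$. Let $\cB$ be the hypersurface \eqref{constraint} in the space of the $(z_j,t_\nu)$, so that $\dim\cB=k+1$. If an even elliptic function $\varphi$ has an odd meromorphic primitive $\tilde\varphi$, set
\[
\cI[\varphi]=\big(\tilde\varphi(t+L)-\tilde\varphi(t)\big)-\sum_\nu\tilde\varphi(t_\nu).
\]
Then $\cI[1]=\Phi$ and $\cI[\wp]=W$. Put $P_j=\cI[f_j^{-2}]$, and for any expression $\varphi(u)$ write
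\[
\la\varphi(u)\ra=\sum_\nu y_\nu^{-1}\varphi(\wp_\nu)+\sum_jP_j\,\varphi(-z_j).
\]

\begin{lem}\label{moments}
$\la1\ra=0$, $\la u\ra=-\Phi$, $\la u^2\ra=W$, $\la\rd u\ra=2\,\rd\Phi$ and $\la u\,\rd u\ra=2\,\rd W$.
\end{lem}

\begin{proof}
The odd elliptic functions $1/y$, $\wp/y$, $\wp^2/y$ have derivatives $\sum f_j^{-2}$, $1-\sum z_jf_j^{-2}$ and $-\wp+\sum z_j^2f_j^{-2}$. Applying $\cI$ gives the first three identities. For small $t>0$,
\begin{equation}\label{tint}
2t=\int_\wp^\infty\frac{\rd s}{\sqrt{\det(Z+s)}},\qquad
-2\zeta=\int_\wp^\infty\Big(\frac s{\sqrt{\det(Z+s)}}-\frac1{\sqrt s}\Big)\rd s-2\sqrt\wp .
\end{equation}
Let $\varphi_j$ be the odd primitive of $f_j^{-2}$. Differentiating in all variables, and using $\sum\rd z_j=0$,
\[
2\,\rd t=-\rd\wp/y-\sum\varphi_j\,\rd z_j,\qquad -2\,\rd\zeta=-\wp\,\rd\wp/y+\sum z_j\varphi_j\,\rd z_j .
\]
These hold for all $t$ by analytic continuation. Evaluate them at $t+L$, $t$ and the $t_\nu$ and combine as in the definition of $\cI$.
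\end{proof}

\begin{lem}\label{signs}
On $\cB$, one of the $k+3$ numbers $y_\nu,P_j$ is negative and the others are positive.
\end{lem}

\begin{proof}
The function $\varphi_j(t)/t$ is positive and increasing on $(0,L/2)$. If all $t_\nu<L/2$, then all $y_\nu>0$. Moreover $P_j=2\varphi_j(L/2)-\sum\varphi_j(t_\nu)>0$ for $j=1,2$, because $\sum t_\nu<L$. Then $P_3<0$ because $\la1\ra=0$. Otherwise exactly one $t_\nu$, say $t_1$, exceeds $L/2$, and $y_1<0$. In that case $P_j=\varphi_j(L-t_1)-\sum_{\nu>1}\varphi_j(t_\nu)>0$ for all $j$, because $\sum_{\nu>1}t_\nu<L-t_1$.
\end{proof}

\subsection{The hyperK\"ahler condition}
Let $\upsilon$ be the density on $\cB$ with $\upsilon\,|\rd\Phi|=|\rd z_1\rd z_2\prod\rd t_\nu|$, and put
\[
\Xi_j=\Big|\sigma_j\wedge\bigwedge_\nu\theta_{\nu j}\Big|,\qquad
\Omega=\prod_{i<j}(z_i-z_j)\,\upsilon\,\Xi_1\Xi_2\Xi_3,\qquad \Pi=-P_1P_2P_3\prod_\nu y_\nu .
\]
We write $\doteq$ for equality up to a non-zero constant factor.

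\begin{prop}\label{hk}
$\rd\vt$ is a hyperK\"ahler triple on $\Ng$, and its volume density is $\vol\doteq\Pi\,\Omega$.
\end{prop}

\begin{proof}
Put $g_\cB=\frac14\la\rd u\otimes\rd u\ra$. By Lemma~\ref{signs} the weights $y_\nu^{-1},P_j$ define a Lorentzian form on $\RR^{k+3}$. By Lemma~\ref{moments} the vector $(1,\dots,1)$ is null, and $(\rd\wp_\nu,-\rd z_j)$ embeds $T\cB$ in its orthogonal complement. The image does not contain that vector, since $\sum\rd z_j=0$. Hence $g_\cB$ is positive-definite.

Let $\{a,b,c\}=\{1,2,3\}$. By Lemma~\ref{moments}, on $\cB$ we have $4g_\cB=\la\rd(u+z_a)\otimes\rd(u+z_b)\ra$, $W+mz_c=\la(u+z_a)(u+z_b)\ra$ and $2\,\rd W_a=\la(u+z_b)\,\rd(u+z_a)\ra$. Written out, these are
\begin{align}
g_\cB&=\sum_\nu\frac{\rd f_{\nu a}\otimes\rd f_{\nu b}}{f_{\nu c}}+\frac{P_c}4\,\rd(z_a-z_c)\otimes\rd(z_b-z_c),\label{gB}\\
W+mz_c&=\sum_\nu\frac{f_{\nu a}f_{\nu b}}{f_{\nu c}}+P_c(z_a-z_c)(z_b-z_c),\label{J}\\
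\rd W_a&=\sum_\nu\frac{f_{\nu b}\,\rd f_{\nu a}}{f_{\nu c}}+\frac{P_c}2(z_b-z_c)\,\rd(z_a-z_c).\label{dW}
\end{align}
Write $\vt=\sum\vt_je_j$ and $\rd\vt=\sum\omega_je_j$. Then $\omega_1=\rd\vt_1+\sigma_2\wedge\vt_3-\sigma_3\wedge\vt_2$. Now $\rd\sigma_1=-\sigma_2\wedge\sigma_3$, similarly for $\theta_\nu$, and $W_2+W_3-W_1=W+mz_1$. So \eqref{J} and \eqref{dW} give
\begin{equation}\label{omega1}
\begin{split}
\omega_1={}&\sum_\nu\frac{\rd f_{\nu1}\wedge(f_{\nu2}\sigma_1-f_{\nu3}\theta_{\nu1})}{f_{\nu3}}+\frac{P_3}2\,\rd(z_1-z_3)\wedge(z_2-z_3)\sigma_1\\
&+\sum_\nu\frac{(f_{\nu3}\sigma_2-f_{\nu1}\theta_{\nu2})\wedge(f_{\nu2}\sigma_3-f_{\nu1}\theta_{\nu3})}{f_{\nu1}}+P_1(z_3-z_1)\sigma_2\wedge(z_2-z_1)\sigma_3 .
\end{split}
\end{equation}
Define $1$-forms on $\cB$ by
\[
\hat\sigma_c=\frac{\rd(z_a-z_b)}{2(z_a-z_b)},\qquad
\hat\theta_{\nu c}=\frac{f_{\nu b}\,\rd f_{\nu a}-f_{\nu a}\,\rd f_{\nu b}}{z_a-z_b},\qquad\text{so that}\quad
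\rd f_{\nu a}=f_{\nu a}\hat\sigma_c-f_{\nu b}\hat\theta_{\nu c}.
\]
If we put hats on $\sigma$ and $\theta$ and replace $\wedge$ by $\otimes$, each line of \eqref{omega1} becomes $g_\cB$, by \eqref{gB}. In particular $\hat\sigma_c,\hat\theta_{1c},\dots,\hat\theta_{kc}$ is a coframe on $\cB$ for each $c$. Expand a $g_\cB$-orthonormal coframe $(\xi^n)$ in it, and let $\xi^n_c$ be the result of removing the hats. Then
\[
\omega_1=\sum_n(\xi^n\wedge\xi_1^n+\xi^n_2\wedge\xi^n_3),
\]
and cyclically. This is the standard quaternionic triple of the metric in which all the $\xi^n,\xi^n_c$ are orthonormal. The components of $\rd\vt$ in a fixed basis differ from it by a rotation, and they are closed. The metric is therefore hyperK\"ahler \cite[Lemma 6.8]{Hi}.

Modulo $\rd(z_1-z_2)$, the form $\hat\theta_{\nu3}$ is a multiple of $\rd(\wp_\nu+z_1)$, and $2\,\rd\Phi\equiv\sum y_\nu^{-1}\rd(\wp_\nu+z_1)+P_3\,\rd(z_1-z_3)$. Modulo all the $\rd z_j$ we have $\hat\theta_{\nu3}\equiv f_{\nu3}\,\rd t_\nu$. Hence
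\[
\hat\Xi_3\doteq\Big|\frac{P_3\prod f_{\nu3}}{z_1-z_2}\Big|\,\upsilon,
\]
and cyclically. Taking the determinant of \eqref{gB} gives $\vol_\cB^2=|P_1(z_1-z_2)(z_1-z_3)\prod f_{\nu1}|\,\hat\Xi_2\hat\Xi_3\doteq\Pi\upsilon^2$. Finally $\vol=\vol_\cB\prod_j(\vol_\cB/\hat\Xi_j)\,\Xi_j\doteq\Pi\,\Omega$.
\end{proof}

\begin{rmk}\label{extend}
A smooth triple which is hyperK\"ahler on a dense set, and whose volume density vanishes nowhere, is hyperK\"ahler everywhere. Indeed its components are non-degenerate, so the metric $\pm\omega_1\omega_2^{-1}\omega_3$ is smooth and non-degenerate.
\end{rmk}

\section{The space $\cN$}\label{space}

\subsection{The first charts}\label{charts}
Let $S(Z,t)=\sum f_j(t)e_je_j^T$. It equals $(Z+\wp)^{1/2}$ for small $t>0$ and solves $\dot S=-\operatorname{adj}S$, so it is real-analytic for all $Z$ and $0<|t|<L$. On $\Ng$ we have $T_\nu=S(Z,t_\nu)Q_\nu$ with $Q_\nu\in SO(3)$. Let $\cN'$ be the set of all $(Z,T)$ of this form which satisfy one of the following:
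\begin{enumerate}
\item[(a)] $z_2>z_3$, all $t_\nu>0$, and $m+\sum t_\nu=L$;
\item[(b$_\mu$)] $-L/2<t_\mu<0$, all other $t_\nu>0$, and $m+\sum t_\nu=0$.
\end{enumerate}
Each condition defines a smooth hypersurface in the space of $(Z,t,Q)$, on which $(Z,T)$ is injective. The charts (b$_\mu$) are disjoint. The transition from (a) to (b$_\mu$) subtracts $L$ from $t_\mu$ and composes $Q_\mu$ with the half-turn about $e_3$. So $\cN'$ is a manifold, and $\Ng$ is dense in it.

\begin{lem}
$\vt$ is smooth on $\cN'$, and $\rd\vt$ is hyperK\"ahler there.
\end{lem}

\begin{proof}
Eliminating $m$ by \eqref{constraint} turns \eqref{theta} into a sum
\begin{equation}\label{sum}
\vt=\vt_\AH(Z)+\sum_\nu\vt_\TN(Z,t_\nu,Q_\nu),
\end{equation}
where
\[
\vt_\AH=-\sum_j\big(2\zeta(L/2)+\tfrac12Lz_j\big)\sigma_je_j,\qquad
\vt_\TN=\sum_j\big((\zeta(t)+\tfrac12tz_j)\sigma_j-f_j\theta_j\big)e_j .
\]
In the chart (b$_\mu$) the same formula holds without the term $\vt_\AH$. Differentiation in $t$ shows that
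\begin{equation}\label{zetaid}
\zeta(t)+\tfrac12tz_3-f_3(t)=-\tfrac12(z_1-z_2)^2\int_0^t(f_1+f_2)^{-2}\,\rd t,
\end{equation}
and cyclically. Identify skew matrices with vectors. Then $\rd Q\,Q^{-1}=\sum(\sigma_j-\theta_j)e_j$, and the commutator $[\rd Z,Z]$ is the cyclic sum of $(z_1-z_2)^2\sigma_3e_3$. Hence
\[
\vt_\TN=S\cdot(\rd Q\,Q^{-1})-\frac12\Big(\int_0^t(\tr S-S)^{-2}\rd t\Big)\cdot[\rd Z,Z],
\]
which is analytic because $\tr S-S$ is definite. Where $z_2>z_3$, the function $L$ and the form $\sigma_1e_1+\sigma_2e_2=e_3\times\rd e_3$ are analytic. So is the $e_3$-component of $\vt_\AH$, by \eqref{zetaid} at $t=L/2$. Thus $\vt$ is smooth.

The density $\prod(z_i-z_j)|\rd z_1\rd z_2\,\sigma_1\sigma_2\sigma_3|$ is a multiple of Lebesgue measure in $Z$, so $\Omega$ is smooth and positive in each chart. The proof of Lemma~\ref{signs} applies in each chart and gives $\Pi>0$, unless some $t_\mu=L/2$. In that case $\la1\ra=0$ gives the limit $\Pi=P_1P_2\prod_{\nu\neq\mu}y_\nu>0$. Now use Remark~\ref{extend}.
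\end{proof}

\subsection{A model for the Gibbons--Hawking family}
For $s\in\HH$ put $\phi(s)=s\bi\bar s$ and $\vt_\HH(s)=\im(\rd s\,\bar s)$. The constant form $\rd\vt_\HH$ is the Gibbons--Hawking triple with potential $1/(2|\phi|)$. Let $n$ run over $0,\pm1,\dots,\pm k$, and define
\[
\cP=\{(s_n)\in\HH^{2k+1}:s_0\neq0,\ \phi(s_\nu)+\phi(s_{-\nu})=2\phi(s_0)\text{ for all }\nu\}.
\]
On $\cP$ put $x=\phi(s_0)$, $\sq_\nu=x-\phi(s_\nu)$, $r_n=|s_n|^2$, $r=r_0$ and
\[
\vt^0=\frac m2\,x\times\rd x+\sum_{n\neq0}\vt_\HH(s_n)-4\vt_\HH(s_0),\qquad\omega^0=\rd\vt^0 .
\]
The torus $\TT=\{(\tau_n)\in U(1)^{2k+1}:\prod_{n\neq0}\tau_n=\tau_0^4\}$ acts by $s_n\mapsto s_n\tau_n$. Since the Gibbons--Hawking triple is linear in $(V,\alpha)$, for $m=1$ the quotient $\{\sq=q,\ r>2\}/\TT$ is $M_q$, and $\omega^0$ descends to $\omega_q$. The involution is induced by $\iota(s_0,s_\nu,s_{-\nu})=(s_0\bj,s_{-\nu}\bj,-s_\nu\bj)$.

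We introduce coordinates $r>0$, $h,h_\nu\in S^3$ and $w_\nu\in\CC=\RR+\RR\bi$, with $|w_\nu|<1$. Write $\bar h_\nu=u_\nu+v_\nu\bj$ with $u_\nu,v_\nu\in\CC$, and put
\[
\gamma_\nu=\frac{1-|w_\nu|^2}{1+|w_\nu|^2},\qquad l_\nu=\frac r{\gamma_\nu},\qquad a_\nu=(l_\nu+r)w_\nu,
\]
\begin{equation}\label{coords}
s_0=\sqrt r\,h,\qquad s_{-\nu}=\sqrt{l_\nu+r}\;h(u_\nu+w_\nu v_\nu\bj),\qquad s_\nu=\sqrt{l_\nu+r}\;h(-v_\nu+w_\nu u_\nu\bj).
\end{equation}
For $s=u+v\bj$ one has
\[
\phi(s)=(|u|^2-|v|^2)\bi-2\bi uv\bj,\qquad \rd s\,\bar s=\bar u\,\rd u+\bar v\,\rd v+(u\,\rd v-v\,\rd u)\bj .
\]
The first formula shows that \eqref{coords} is a diffeomorphism onto $\cP$. Its inverse is read off from the facts that $l_\nu=(r_\nu+r_{-\nu})/2$ and that $a_\nu\bj$ is the $\CC\bj$-part of $\bar s_{-\nu}s_\nu$. Note that $l_\nu^2=r^2+|a_\nu|^2$.

Let $[l;a,a']$ denote the linear map $\xi_1\bi+\xi\bj\mapsto l\xi_1\bi+(a\xi+a'\bar\xi)\bj$ of $\RR\bi\oplus\CC\bj$. The same two formulae give
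\begin{gather}
\sq_\nu=\Ad_h[l_\nu;a_\nu,0]\Ad_{h_\nu}^{-1}\bi,\label{q0}\\
\Ad_h^{-1}\vt^0=\frac{mr^2}2\sigma_+\bj-2r\sigma+\sum_\nu\Big(l_\nu\sigma-[l_\nu;a_\nu,0]\theta_\nu+(l_\nu-r)\,\rd\arg w_\nu\,\bi\Big).\label{theta0}
\end{gather}
Here $\sigma_+=\sigma_2+\bi\sigma_3$, and $\theta_{\nu+}$ is defined similarly.

Let $K$ be the group generated by $\iota$ and the elements of $\TT$ with $\tau_{-\nu}=\tau_\nu$. It acts freely, by
\begin{equation}\label{K}
(h,h_\nu,w_\nu)\mapsto(h\bj,h_\nu\bj,\bar w_\nu),\qquad (h,h_\nu,w_\nu)\mapsto(h\tau_0,h_\nu\tau_0\bar\tau_\nu,\bar\tau_\nu^2w_\nu).
\end{equation}
Together with the circles $h_\nu\mapsto\tau h_\nu$, it generates the same group as $\TT$ and $\iota$.

\subsection{Thin ellipses}
We now describe the region where $z_2-z_3$ is small. Put $A=(f_2+f_3)/2$, $A'=(f_2-f_3)/2$ and $B=AA'=(z_2-z_3)/4$. Then $f_1^2=r^2+A^2+A'^2$ and $\dot A=-f_1A$, so
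\begin{equation}\label{tA}
t=\int_A^\infty\frac{\rd a}{\sqrt{a^4+r^2a^2+B^2}} .
\end{equation}
Consequently
\begin{equation}\label{Abound}
A(t)\leq\frac r{\sinh rt}\leq\frac1t,\qquad A'(t)=A(L-t),\qquad B=A(L/2)^2 .
\end{equation}
Let $E(t)=-\zeta(t)-z_1t/2$ be the odd primitive of $A^2+A'^2$, so that $W_1=2E(L/2)-\sum E(t_\nu)$. The next lemma is proved in Appendix~\ref{appA}.

\begin{lem}\label{expansion}
Let $r=1$, and put $\gamma=(1+A^2)^{-1/2}$, $|w|^2=(1-\gamma)/(1+\gamma)$ and $\beta=B^2/|w|^2$. There are a constant $c_0\in(0,\frac14)$ and smooth functions on $[0,c_0^2]$ and $[0,1]\times[0,c_0^2]$ such that, for $\beta\leq c_0^2$,
\begin{align*}
t&=-\kappa(B^2)\log|w|+\gamma\beta H(\gamma,\beta),& L&=-\kappa(B^2)\log(B/4)+B^2H_0(B^2),\\
E+f_1&=-\tilde\kappa(B^2)\log|w|+\gamma\beta\tilde H(\gamma,\beta),& 2E(L/2)&=-2-\tilde\kappa(B^2)\log B+B^2\tilde H_0(B^2).
\end{align*}
Moreover $\kappa(0)=1$, $\tilde\kappa(0)=0$ and $\beta\tilde H(1,\beta)=2\sqrt{1+\beta/4}-2$.
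\end{lem}

Given a point of $\cP$ and a number $G>0$, put
\[
b=G\prod_\mu w_\mu,\qquad b_\nu=G\prod_{\mu\neq\nu}w_\mu,\qquad a'_\nu=\frac{r\gamma_\nu b_\nu}{1+\gamma_\nu},\qquad f_{\nu1}=\sqrt{l_\nu^2+|a_\nu'|^2},
\]
\begin{equation}\label{thin}
Z=\Ad_h[\tfrac23r^2;-\tfrac13r^2,2r^2b]\Ad_h^{-1},\qquad T_\nu=\Ad_h[f_{\nu1};a_\nu,a_\nu']\Ad_{h_\nu}^{-1}.
\end{equation}
We restrict $G$ to the interval on which $|b|$ and all $|b_\nu|$ are less than $c_0$. Note that $a_\nu a_\nu'=r^2b$. So if no $w_\nu$ vanishes, \eqref{thin} has the form \eqref{gen} with $A_\nu=|a_\nu|$, $A'_\nu=|a'_\nu|$ and $B=r^2|b|$. The diagonalizing frames are obtained by rotating those of $h$ and $h_\nu$ about their first axes, through the angles
\begin{equation}\label{angles}
\tfrac12\arg b\qquad\text{and}\qquad\tfrac12\arg b-\arg w_\nu .
\end{equation}
When we apply Lemma~\ref{expansion}, the terms in $\log|w_\nu|$ cancel. We are left with
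\begin{gather}
r\Phi=-\kappa(|b|^2)\log(G/4)+|b|^2H_0(|b|^2)-\sum\gamma_\nu|b_\nu|^2H(\gamma_\nu,|b_\nu|^2),\label{Phi}\\
W_1=\sum f_{\nu1}-2r+r\cE,\quad \cE=-\tilde\kappa(|b|^2)\log G+|b|^2\tilde H_0(|b|^2)-\sum\gamma_\nu|b_\nu|^2\tilde H(\gamma_\nu,|b_\nu|^2).\label{W1}
\end{gather}
These expressions are smooth for all $w$. Let $\cP^\circ\subset\cP$ be the set on which $\Phi=m$ has a solution $G$.

\begin{lem}\label{chart}
$\cP^\circ$ is open, and on it the solution $G$ is unique and smooth. It contains the set $\cP_2$ on which at least two of the $w_\nu$ vanish. Formula \eqref{thin} is a diffeomorphism from $(\cP^\circ\setminus\cP_2)/K$ onto the open subset of $\cN'$ where
\begin{equation}\label{range}
B<c_0r^2\qquad\text{and}\qquad A_\nu'\big(r+\sqrt{r^2+A_\nu^2}\,\big)<c_0r^2\ \text{ for all }\nu .
\end{equation}
\end{lem}

\begin{proof}
We claim that $\partial\Phi/\partial G<0$ at every solution. If no $w_\nu$ vanishes, \eqref{tA} gives
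\[
\frac{\partial\Phi}{\partial B}=-B\Big(\int_0^L-\sum_\nu\int_0^{t_\nu}\Big)\frac{\rd t}{A^4+r^2A^2+B^2}
\]
at fixed $r$ and $A_\nu$. This is negative, because the integrand is positive and increasing and $\sum t_\nu<L$. If only $w_\mu$ vanishes, then $B=0$ and $r\Phi=\operatorname{arsinh}(r/A_\mu')-\sum_{\nu\neq\mu}\operatorname{arsinh}(r/A_\nu)$, with $A'_\mu$ proportional to $G$. On $\cP_2$ we have $r\Phi=-\log(G/4)$. This proves the claim and the first two assertions.

Near a point of $\cN'$ satisfying \eqref{range}, the eigenvalue $z_1$ is simple. So we can choose $h,h_\nu$ smoothly to put $Z,T_\nu$ in the block form \eqref{thin}. At most one $w_\nu$ vanishes, and the entries determine a non-zero complex number $G$ smoothly. Replacing $(h,h_\nu)$ by $(h\tau_0,h_\nu\tau_0\bar\tau_\nu)$ multiplies $G$ by $\bar\tau_0^4\prod\tau_\nu^2$. We can therefore make $G$ positive, and the remaining freedom is \eqref{K}. This is the smooth inverse.
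\end{proof}

Define $\cN=\cN'\cup\cP^\circ/K$, glued by Lemma~\ref{chart}. It is Hausdorff: two points with the same $(Z,T)$ both lie in $\cP_2/K$, where some $T_\nu$ has rank one.

\begin{prop}
$\vt$ is smooth on $\cN$, and $\rd\vt$ is hyperK\"ahler.
\end{prop}

\begin{proof}
Put $\psi_\nu=f_{\nu1}-l_\nu$. This is $r\gamma_\nu|b_\nu|^2$ times a smooth function of $(\gamma_\nu,|b_\nu|^2)$. Rewrite \eqref{theta} in the frames $h,h_\nu$ of \eqref{thin}. By \eqref{angles} the change of frames contributes $\sum_\nu\big(f_{\nu1}+\frac12(W_1-\sum_\mu f_{\mu1})\big)\rd\arg w_\nu\,e_1$. Using \eqref{W1} and subtracting \eqref{theta0},
\begin{equation}\label{difference}
\Ad_h^{-1}(\vt-\vt^0)=-mr^2b\,\bar\sigma_+\bj+r\cE\sigma+\sum_\nu\Big(\psi_\nu(\sigma-\theta_{\nu1}\bi)-a'_\nu\bar\theta_{\nu+}\bj+r\cE_\nu\im(\bar w_\nu\rd w_\nu)\Big),
\end{equation}
where $\cE_\nu=|w_\nu|^{-2}(\psi_\nu/r+\cE/2)$. Every term of $\cE$ contains the factor $|w_\nu|^2$, except for the $\nu$th term of the sum. That term combines with $\psi_\nu/r$ to give $|b_\nu|^2$ times a smooth function of $(\gamma_\nu,|b_\nu|^2)$. By the last assertion of Lemma~\ref{expansion} this function vanishes at $\gamma_\nu=1$, so it is divisible by $|w_\nu|^2$. Hence $\cE_\nu$ and $\vt$ are smooth.

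In the variables $(r,B,A_\nu)$ we have
\[
\Omega\doteq\frac{r(r^4-4B^2)B^2}{G|\partial_G\Phi|}\,\rd r\prod_\nu\frac{\rd A_\nu}{f_{\nu1}A_\nu}\ \Xi_1\Xi_2\Xi_3 .
\]
Since $B/\prod A_\nu$ is smooth and positive, $\Omega$ is a smooth positive multiple of $\rd r\prod A_\nu\rd A_\nu\,\Xi_1\Xi_2\Xi_3$. The latter is a smooth positive density on $\cP^\circ/K$.

It remains to show that $\Pi$, which is therefore smooth, is non-zero on $\cP_2$. Approach a point where exactly $n\geq2$ of the $w_\nu$ vanish along a path on which the corresponding $A_\nu$ are all equal. Their ratios $A_\nu'/A_\nu$ tend to a limit $\varrho$. We have $\varrho=0$ if $n>2$, and $0\leq\varrho\leq G/4=e^{-mr}<1$ if $n=2$. By \eqref{J} and \eqref{W1}, the quantities $P_c(z_a-z_c)(z_b-z_c)$ for $c=1,2,3$ tend to
\[
mr^2-2r+r\sum\gamma_\nu\geq mr^2,\qquad -2r\Big(1-\frac{n\varrho}{1+\varrho}\Big),\qquad-2r\Big(1+\frac{n\varrho}{1-\varrho}\Big).
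\]
So $P_1$, $BP_2$ and $BP_3$ have non-zero limits. So does $B^{-2}\prod y_\nu=B^{-2}\prod f_{\nu1}(A_\nu^2-A_\nu'^2)$. Hence $\Pi\neq0$, and Remark~\ref{extend} applies.
\end{proof}

\subsection{The quotient}

\begin{prop}\label{quotient}
For admissible $q$, $X_{q,m}$ is a hyperK\"ahler $4$-manifold. The function $r$ is proper on it, locally uniformly in $q$.
\end{prop}

\begin{proof}
The action of $SO(3)^k$ extends to $\cN$ and preserves $\vt$. The value of $\vt$ on the generator $\xi\in\RR^3$ of the $\nu$th factor is $-T_\nu\xi$. So $(T_\nu\bi)$ is a hyperK\"ahler moment map for $U(1)^k$. By \cite{HKLR} the level set is smooth and the quotient is hyperK\"ahler, provided that the action on the level set is free. It is free on $\cN'$, where each $T_\nu$ has rank at least two. On $\cP_2$ we have $T_\nu\bi=\sq_\nu$. Admissibility then implies that at most one $s_n$ vanishes, so $\TT$ acts freely, while $\iota$ reverses $x$.

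For properness, take a sequence in $\cN$ along which $Z$ is bounded and $(T_\nu\bi)$ tends to an admissible limit. We may assume that it lies in $\Ng$, and we pass to subsequences freely. The $T_\nu$ are bounded, since $|f_{\nu3}|\leq|T_\nu\bi|$, so the $t_\nu$ are bounded away from $0$. If $L$ is bounded, the sequence converges in chart (a). If $L\to\infty$ and some $L-t_\mu$ is bounded, it converges in chart (b$_\mu$).

Otherwise $L$ and all $L-t_\nu$ tend to infinity. By \eqref{constraint} so do at least two of the $t_\nu$, say $t_1$ and $t_2$. By \eqref{Abound}, $B$, $A_1$, $A_2$ and all $A'_\nu$ tend to $0$. The limit of $r$ is positive, since otherwise $T_1,T_2\to0$, contrary to admissibility. So \eqref{range} eventually holds, and the sequence converges to a point of $\cP_2/K$.
\end{proof}

\section{Comparison with the Gibbons--Hawking metric}\label{compare}

In this section $m=1$, all constants are absolute, and we work where $r>R_0$ for a large absolute $R_0$. Put $\Gamma=1+\sum\gamma_\nu$. The symbol $\se$ stands for any quantity of the form
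\[
\se=C\,\Gamma^Ne^{-\Gamma-r},
\]
where $C$ and $N$ may change from line to line. Since $|w_\nu|\leq e^{-\gamma_\nu}$, a product of all but at most three of the $w_\nu$ has modulus at most $Ce^{-\Gamma}$. This factor absorbs the sums over $\nu$, and is the source of the uniformity in $k$.

\subsection{The triples}
Put $\rho_n=\min(1,r_n/r)^{1/2}$ and $\lambda_n=r\max(r,r_n)^{-1/2}$. For a tangent vector $Y=(Y_n)$ to $\cP$, define
\[
\|Y\|=|\rd x(Y)|+\max_n|Y_n|/\lambda_n .
\]
Forms on $\cP$ are measured in this norm, and $\varphi=O_1(\mathsf a)$ means $|\varphi|+|\rd\varphi|\leq\mathsf a$. The quantity $\max(r,r_{\pm\nu})$ lies between $l_\nu/2$ and $2l_\nu$. As $l_\nu$ and $a_\nu$ are quadratic in $s_{\pm\nu}$, it follows that $|\rd l_\nu|+|\rd a_\nu|\leq Cr$. From this and \eqref{coords},
\begin{equation}\label{basic}
\begin{gathered}
|\rd r|\leq1,\qquad|\sigma_+|\leq1/r,\qquad|\sigma|+|\theta_\nu|\leq C,\qquad|\rd w_\nu|+|\rd\gamma_\nu|\leq C\gamma_\nu,\\
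|\rd\log r_n|\leq2/\rho_n,\qquad\sum_n\min(1,r/r_n)=r^{-1}\sum_n\lambda_n^2\leq C\Gamma .
\end{gathered}
\end{equation}

\begin{lem}\label{lift}
A $g_q$-unit vector on $M_q$, away from the NUTs, has a lift $Y$ to $\{\sq=q\}$ with $\|Y\|\leq C\sqrt\Gamma$.
\end{lem}

\begin{proof}
On the vector, $|\rd x|\leq V^{-1/2}$ and $|\alpha|\leq V^{1/2}$. Let $r_*$ be the least of the $r_n$. Choose the lift which is horizontal for the Hopf connection in every factor $\HH$, except for one where $r_n=r_*$. The horizontal parts have length $|\rd x|/(2\sqrt{r_n})\leq C\lambda_n$, because $V\geq\frac12\max(1,1/r_n)$. The vertical part has length at most $(r_*V)^{1/2}$, and $r_*V\leq r+C\Gamma$ by \eqref{basic}.
\end{proof}

\begin{lem}\label{close}
$\cP^\circ$ contains $\cP\cap\{r>R_0\}$, and the quotient of this set by $K$ is all of $\cN\cap\{r>R_0\}$. On it $|\omega-\omega^0|\leq r\se$.
\end{lem}

\begin{proof}
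Write $G=4e^{\ell-r}$. By \eqref{Phi} the equation $\Phi=1$ is
\[
\ell=(\kappa-1)(r-\ell)+|b|^2H_0-\sum\gamma_\nu|b_\nu|^2H .
\]
For $|\ell|\leq1$ the right-hand side, its $\ell$-derivative and its differential on $\cP$ are bounded by $re^{-r}\se$. So there is a solution $\ell=O_1(re^{-r}\se)$. Conversely $L\geq1$ and $L-t_\nu\geq1$ on $\Ng$, so \eqref{Abound} implies \eqref{range} on $\cN'\cap\{r>R_0\}$.

It follows that $b$, $b_\nu$, $b_\nu/w_\mu$ (for $\mu\neq\nu$), $\cE$ and $\cE_\nu$ are $O_1(\se)$, and that $a_\nu'$ and $\psi_\nu$ are $O_1(r\gamma_\nu\se)$. Now apply $\rd\circ\Ad_h$ to \eqref{difference} and use \eqref{basic}. The first term contributes at most $r\se$, since $\sigma_+$ and $\rd\sigma_+$ are $O(1/r)$. The second contributes at most $r\se$, and the $\nu$th summand at most $r\gamma_\nu\se$.
\end{proof}

\subsection{The level sets}
The spaces $M_q$ and $X_q$ come from the level sets of $\sq$ and of $\sq+\delta$, where by \eqref{q0} and \eqref{thin}
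\begin{equation}\label{delta}
\delta_\nu=T_\nu\bi-\sq_\nu=\Ad_h\big(\psi_\nu(|u_\nu|^2-|v_\nu|^2)\bi+2\bi\,a_\nu'\,\overline{u_\nu v_\nu}\,\bj\big).
\end{equation}
Put $\delta_{-\nu}=-\delta_\nu$ and $\delta_0=0$. The level sets become singular when two NUTs collide. They can nevertheless be compared uniformly, because $\delta$ vanishes to second order there. Put $\hat\rho_n=\max(\rho_n,\min_{n'\neq n}\rho_{n'})$.

\begin{lem}\label{quadratic}
$|\delta_n|\leq r\se\hat\rho_n^2$ and $|\rd\delta_n|\leq r\se\hat\rho_n$.
\end{lem}

\begin{proof}
Let $n=\pm\nu$, and let $n'\neq n$ minimize $\rho_{n'}$. If $n'$ is $0$ or $-n$, then $\hat\rho_n=1$ since $r_n+r_{-n}\geq2r$, and the claim is just $\delta_\nu=O_1(r\se)$. Otherwise $n'=\pm\mu$ with $\mu\neq\nu$. By \eqref{coords}, $|w_\mu|\leq\rho_{n'}\leq\hat\rho_n$ and $|u_\nu v_\nu|\leq\rho_n\leq\hat\rho_n$. Now insert $a_\nu'=w_\mu\,O_1(r\se)$ and $\psi_\nu=|w_\mu|^2O_1(r\se)$ in \eqref{delta}.
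\end{proof}

Let $\cP^*$ be the part of $\cP\cap\{r>R_0\}$ where at most one $s_n$ vanishes. It contains both level sets when $q$ is admissible. Indeed, if two $s_n$ vanish, then $\delta=0$ and $\sq$ is not admissible. Fix a smooth function $\chi$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty]$. On $\cP^*$ put
\[
\chi_n=\chi\Big(\sum_{n'\neq n}\frac{r_n}{r_{n'}}\Big),\qquad\eta=\sum_n\chi_n\delta_n,\qquad\Delta_n=\eta-\delta_n .
\]
On the support of $\chi_n$, $r_n$ is the strict minimum of the $r_{n'}$. So these supports are disjoint, and on the $n$th of them $|\rd\chi_n|\leq C/\rho_n$ and $\hat\rho_n\leq\rho_{n'}$ for all $n'\neq n$. On the support of $1-\chi_n$, \eqref{basic} gives $\frac14\leq C\Gamma r_n/\min_{n'\neq n}r_{n'}$, and hence $\hat\rho_n^2\leq C\Gamma\rho_n^2$. Write $\Delta_n=(\chi_n-1)\delta_n+\sum_{n'\neq n}\chi_{n'}\delta_{n'}$. Lemma~\ref{quadratic} now gives
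\begin{equation}\label{Delta}
|\Delta_n|\leq r\se\rho_n^2\leq\se r_n,\qquad|\rd\Delta_n|\leq r\se\rho_n=\se\lambda_n|s_n| .
\end{equation}
Moreover $\Delta_n$ vanishes near $\{s_n=0\}$. So for $0\leq t\leq1$ the principal square root defines a smooth map $\Psi_t$ on $\cP^*$ by
\begin{equation}\label{Psi}
\Psi_t(s)_n=\big(1+t\Delta_n\phi(s_n)^{-1}\big)^{1/2}s_n .
\end{equation}
The imaginary part of the square root is orthogonal to $\phi(s_n)$, whence $\phi(\Psi_t(s)_n)=\phi(s_n)+t\Delta_n$. Thus $\Psi_t$ takes values in $\cP$, and $\Psi=\Psi_1$ satisfies
\[
x\circ\Psi=x+\eta,\qquad\sq_\nu\circ\Psi=\sq_\nu+\delta_\nu=T_\nu\bi .
\]
It commutes with $\TT$, and with $\iota$ because $\Delta_n\circ\iota=-\Delta_{-n}$.

\begin{prop}\label{embedding}
With $R=R_0+1$, the inverse of $\Psi$ induces an open embedding $F:M_q(R)\to X_q$ which satisfies \eqref{main}. Its image contains $\{r>R+1\}$.
\end{prop}

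\begin{proof}
By \eqref{Delta},
\begin{equation}\label{dPsi}
|\rd\Psi_t(Y)_n-Y_n|\leq\se\lambda_n\|Y\|,\qquad|\rd\eta(Y)|\leq r\se\|Y\| .
\end{equation}
So for large $R_0$ each $\Psi_t$ is a local diffeomorphism. It changes $r$ by less than $1$, each $r_n$ by a factor between $\frac12$ and $2$, and $\Gamma$ and $\|\cdot\|$ by bounded factors. Let $s'\in\cP^*$ have $r>R$. Then $\{(t,s):\Psi_t(s)=s'\}$ is compact, so it is a covering of $[0,1]$, and it has one point over $t=0$. Hence $s'$ has exactly one preimage under $\Psi$. This gives $F$ and the statement about its image.

The form $\omega^0$ is the sum of $*\rd x$ and of constant forms on the factors $\HH$. So \eqref{dPsi} gives $|\Psi^*\omega^0-\omega^0|\leq r\se+\se\sum\lambda_n^2\leq r\se$. By Lemmas~\ref{close} and~\ref{lift}, the form $F^*\omega-\omega_q=F^*(\omega-\Psi^*\omega^0)$ has $g_q$-norm at most $r\se\leq C|x|e^{-|x|}$. This extends to the NUTs by continuity. The metric is a smooth algebraic function of the triple, so it satisfies the same estimate.
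\end{proof}

\section{Completion of proof}\label{completion}

\subsection{Distant NUTs}
The scaling $(Z,T,m)\mapsto(s^2Z,sT,m/s)$ multiplies $\vt$ by $s$. There is an absolute $c_1>0$ such that for $r\leq c_1|q_\nu|$ the equation $q_\nu^T(Z+\wp)^{-1}q_\nu=1$ has a unique root with $Z+\wp>0$, analytic in $(Z,q_\nu)$. Through \eqref{tint} it determines an analytic function $t=U(Z,q_\nu)\leq2/|q_\nu|$, with $U(0,q_\nu)=1/|q_\nu|$. The matrices $T=S(Z,U)Q$ with $T\bi=q_\nu$ form a circle bundle over this set of $Z$. On it $\rd\vt_\TN$ descends to an analytic triple $\varpi_{q_\nu}$ of $2$-forms in $Z$. By scaling, in the euclidean norm on matrices,
\begin{equation}\label{far}
|\rd_ZU|+|\varpi_{q_\nu}|\leq C|q_\nu|^{-3}.
\end{equation}

Split $q$ as $(q',q'')$, where the points of $q''$ have modulus greater than $2$, and call these points \emph{distant}. Letting $m$ vary in \S\ref{space}, we obtain a $5$-manifold $\bigcup_mX_{q',m}$. On it \eqref{sum} induces a smooth triple $\omega'$.

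\begin{lem}\label{distant}
Where $r<c_1\min|q''_\nu|$, the manifold $X_q$ is the hypersurface $m=1+\sum U(Z,q_\nu'')$ in $\bigcup_mX_{q',m}$, and $\omega=\omega'+\sum\varpi_{q''_\nu}$.
\end{lem}

\begin{proof}
For distant $\nu$ we have $T_\nu=\pm S(Z,U)Q_\nu$. The minus sign would put the point in chart (b$_\nu$) and force $U\geq1$, which is false. Now forget the distant $T_\nu$ and absorb the $t_\nu$ into $m$. In the charts of \S\ref{charts} this is the required diffeomorphism. Near $\cP_2$ it is also one: there it amounts to using $K$ to make the distant $w_\nu$ positive and absorbing them into $G$. The formula for $\omega$ is \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}(ii)]
Apply Lemma~\ref{distant} with $q'=\emptyset$. The estimate is invariant under scaling, so we may then rescale to make $m_*=1$. Put $\Lambda=\sum|q_\nu|^{-3}\leq q_{\min}^{-2}$. The hypersurface is $L(Z)=1+\varphi(Z)$, where $\varphi(0)=0$ and $|\rd\varphi|\leq C\Lambda$ by \eqref{far}.

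On $X_{\emptyset,1}=\{L=1\}$ we have $|Z|\leq Cr^2$, and $|\rd Z|+|\vt_\AH|\leq Cr$ in its own metric. This follows from \eqref{thin}, \eqref{difference} and \S\ref{compare} for large $r$, and from compactness elsewhere. For $Z\in X_{\emptyset,1}$ with $r<cq_{\min}$ and $c$ small, the equation $\rho^{-1}=1+\varphi(\rho^2Z)$ has a unique solution $\rho\in(\frac12,2)$. It satisfies $|\rho-1|\leq C\Lambda r^2$ and $|\rd\rho|\leq C\Lambda r$. Put $F'(Z)=\rho^2Z$. This is an open embedding with inverse $Z\mapsto L(Z)^2Z$, and its image contains $\{r<cq_{\min}/2\}$. Finally
\[
F'^*\omega-\omega_\AH=(\rho-1)\omega_\AH+\rd\rho\wedge\vt_\AH+F'^*\sum\varpi_{q_\nu},
\]
and each term is bounded by $C\Lambda r^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{third}}\label{smooth}
Let the distant NUTs be those with $p_\nu\neq0$. For these, $U(Z,q_\nu(\ve))=\ve\,U(\ve^2Z,p_\nu+\ve x_\nu)$, and $\varpi_{q_\nu(\ve)}$ is $\ve^3$ times a form analytic in $(Z,\ve)$. By Lemma~\ref{distant}, the spaces $X_{q(\ve)}$ and $X_{q'}$ therefore form a smooth family $\cW_0\to I$ with a smooth triple.

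The Gibbons--Hawking triples are smooth on $\cW_1$, with the stated restrictions to $\partial_p$ and $\partial_{\rm ad}$. This is checked for each term of $V$ as in \cite[\S5]{SS}. Near $\partial_p$ one uses the coordinate $x-p/\ve$, in which the NUTs of that face have fixed, distinct positions.

We next show that the embeddings $F$ for $q(\ve)$ are smooth down to $\ve=0$. For distant $n$ replace $s_n$ by $\tilde s_n=\sqrt\ve\,s_n$, and mark quantities formed from these with a tilde. Work within distance $1$ of $\sq=q(\ve)$. Then $\tilde l_\nu\geq|p_\nu|/2$, and
\[
\gamma_\nu=\ve r/\tilde l_\nu,\qquad w_\nu=\tilde a_\nu/(\tilde l_\nu+\ve r),\qquad\tilde l_\nu^2=\ve^2r^2+|\tilde a_\nu|^2 .
\]
So $(r,h,h_\nu,\ve)$, together with $\tilde a_\nu$ for distant $\nu$ and $a_\nu$ for the others, remain coordinates at $\ve=0$. Call a smooth function \emph{tame} if each of its derivatives in these variables is bounded by a constant times a power of $r$. Call it \emph{negligible} if it is $e^{-r}$ times a tame function. The constants may now depend on the family.

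The functions $\gamma_\nu,w_\nu$ are tame. By the equation for $\ell$ in Lemma~\ref{close}, $G$ is negligible. Hence so are $\delta$ and the coefficients of \eqref{difference}. In $\chi_n$ and \eqref{Psi} we divide by $r_n$ only on the support of $1-\chi_n$. There $r_n$ is bounded below, because the NUTs of \eqref{family} are uniformly separated. For distant $n=\pm\nu$, either $\ve r\geq|p_\nu|/4$, or else $\tilde r_n\geq|p_\nu|/4$ and $\chi_n=0$. So $1/\tilde r_n$ and $1/\ve$ are $O(r)$ wherever they occur. Thus $\Psi-\mathrm{id}$ is negligible, and its $\tilde s_n$-components are $\ve$ times negligible functions. This factor cancels the $\ve^{-1}$ in $\rd\vt_\HH(s_n)=\ve^{-1}\rd\vt_\HH(\tilde s_n)$. For large $R'$ the inverse function theorem now shows that $F$ is smooth and that $F^*\omega-\omega_{q(\ve)}$ is negligible.

The map from these variables to $\cW_0$ is the one in the proof of Lemma~\ref{distant}, and it is smooth at $\ve=0$. There the distant $\gamma_\nu$ vanish, the distant $w_\nu$ can be set equal to $1$, and $F$ reduces to the embedding for $q'$. We can therefore define $\cW=\cW_0\cup_F\cW_1$.

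On $\cW_1$ the function $1/|x|$ is a product of defining functions for all the faces other than $\partial_0$. Smooth vector fields on $\cW_1$, and smooth sections of $T_\phi$, have lifts with tame coefficients. So a negligible form is smooth on $\cW_1$ and vanishes to infinite order at those faces. \qed

\subsection{Proof of Theorems~\ref{first} and~\ref{second}(i)}
By Propositions~\ref{quotient} and~\ref{embedding}, the complement of the image of $F$ is compact, and \eqref{main} holds. By \S\ref{smooth} with all $p_\nu=0$, the derivatives of the error also decay exponentially. So $X_q$ is complete and has a single end, which is ALF of type $D_k$.

The admissible configurations form the complement of finitely many subspaces of codimension three, which is connected and simply connected. Since $\Psi$ does not depend on $q$, Ehresmann's theorem shows that the $X_q$ form a fibre bundle over this set. The value of $\vt$ on the generator of the $\nu$th circle is $-q_\nu$. Hence
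\begin{equation}\label{periods}
[\omega]=\sum_\nu q_\nu\otimes\mathsf c_\nu ,
\end{equation}
where $\mathsf c_\nu\in H^2(X_q;\RR)$ is the curvature class of the $\nu$th circle bundle, up to sign, and is independent of $q$. If all the $q_\nu$ lie in a coordinate plane, one of the K\"ahler forms is exact. So $X_q$ has no compact component, and it is connected.

We use the classification and Torelli theorem of Chen and Chen \cite[Theorem 1.2, Corollary 1.4]{CC}. The $D_k$ ALF gravitational instantons of a given scale live on one $4$-manifold, which has $b_2=k$. They are determined up to isomorphism by $[\omega]$, and $[\omega]$ is non-zero on every integral class of square $-2$.

Take $q$ with $q_{\min}>R$. The form $F^*\vt-\vt^0$ descends to $M_q(R)$, so $F^*\omega$ and $\omega_q$ have the same periods. For $\mu\neq\nu$, the circles over a generic arc from $q_\mu$ to $\pm q_\nu$ sweep out a sphere of square $-2$, with period $2\pi(q_\mu\mp q_\nu)$ up to sign. An arc from $q_\nu$ to $-q_\nu$ gives a cycle with period $\pm4\pi q_\nu$. Varying $q$, we see that the $\mathsf c_\nu$ are independent, and so form a basis. The class of any $D_k$ ALF triple is therefore of the form \eqref{periods} for some $q$. This $q$ is admissible, since the class is non-zero on the spheres just described. By the Torelli theorem the instanton is $X_q$.

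Optimality is proved in Appendix~\ref{appB}. \qed

\appendix

\section{Degenerating elliptic integrals}\label{appA}

\begin{proof}[Proof of Lemma~\ref{expansion}]
The function $E+f_1$ vanishes at $t=0$ and has derivative $2A'^2$. So
\begin{equation}\label{Eint}
E+f_1=\int_A^\infty\frac{2B^2\,\rd a}{a^2\sqrt{a^4+a^2+B^2}}=\int_0^{A'}\frac{2a^2\,\rd a}{\sqrt{a^4+a^2+B^2}} .
\end{equation}
The substitution $a\mapsto1/a$ in \eqref{tA} and \eqref{Eint} shows that $t$ and $E+f_1$ are smooth in $(1/A,B^2)$. They are thus smooth in $(\gamma,\beta)$ for $0\leq\gamma<1$.

Near $\gamma=1$ we have $A,A'<\frac12$. Each of $t$ and $E$ differs from its value at $A=\frac12$, which is smooth in $B^2$, by an integral $\int_A^{1/2}\varphi(a,B/a)\,\rd a/a$. Here $\varphi(a,a')$ is $(1+a^2+a'^2)^{-1/2}$ for $t$, and $a^2+a'^2$ times this for $E$. Expand $\varphi=\sum c_{ij}a^{2i}a'^{2j}$, where $c_{ij}=c_{ji}$, and integrate term by term. Up to a smooth function of $B^2$, the result is
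\begin{equation}\label{series}
-\log A\sum_ic_{ii}B^{2i}-\sum_{i\neq j}\frac{c_{ij}}{2(i-j)}A^{2i}A'^{2j}.
\end{equation}
Let $\kappa$ and $\tilde\kappa$ be the two diagonal sums. The quantities $A^2$, $\log(A/|w|)$ and $A'^2=\beta\gamma^2/(1+\gamma)^2$ are smooth near $\gamma=1$. So $t+\kappa\log|w|$ and $E+f_1+\tilde\kappa\log|w|$ are smooth on $[0,1]\times[0,c_0^2]$. They vanish at $\gamma=0$. They also vanish at $\beta=0$, where $t=-\log|w|$. Hence they are divisible by $\gamma\beta$.

At $t=L/2$ we have $A=A'=\sqrt B$, and the second sum in \eqref{series} vanishes by symmetry. So $L+\kappa\log B$ and $2E(L/2)+\tilde\kappa\log B$ are smooth in $B^2$. As $B\to0$ we have $\beta\to0$, $|w|/\sqrt B\to\frac12$ and $f_1\to1$ at this point, so their limits are $\log4$ and $-2$. Finally, letting $B\to0$ at fixed $\beta$ in the last integral of \eqref{Eint} gives $\tilde H(1,\beta)$.
\end{proof}

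\section{Optimality of the rate}\label{appB}

Let $k=0$ and $m=1$. By \S\ref{triples}, $g=\rd s^2+\sum\mathsf a_j^2\sigma_j^2$ with $\mathsf a_2\mathsf a_3=|W+z_1|$ and cyclically. The sectional curvatures $K_j=-\mathsf a_j''/\mathsf a_j$ are half the eigenvalues of the anti-self-dual Weyl tensor. For $g_q$ they are $(-2,1,1)/(r-2)^3$. For $g$, \eqref{W1} and Lemma~\ref{close} give $W_1=-2r$ and $B=4r^2e^{-r}$, up to relative errors which are $O(re^{-2r})$ with all their derivatives. Hence the $K_j$ are exponentially close to those of $g_q$, while
\begin{equation}\label{split}
\log\frac{\mathsf a_2}{\mathsf a_3}=\log\frac{W_1-2B}{W_1+2B}\sim8re^{-r},\qquad K_3-K_2\sim8re^{-r}.
\end{equation}
This agrees with \cite{GM}.

Let $F$ be any diffeomorphism between the ends. Suppose that $|F^*g-g_q|\leq\delta$ on the unit ball about a point $o$ where $|x|$ is large, with $\delta\leq|x|e^{-|x|}$. Both metrics are Ricci-flat and have bounded geometry on their ends. Take $g_q$-harmonic coordinates $y$ on a ball of fixed size about $o$. Let $y'$ be the $F^*g$-harmonic functions with the same boundary values. The energy estimate gives $\|y'-y\|_{W^{1,2}}\leq C\delta$.

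In the interior, all $F^*g$-covariant derivatives of $y'$ are bounded. So $y'$ is a chart on a smaller ball of fixed size. The coefficients of $F^*g$ in this chart differ from those of $g_q$ in the chart $y$ by $O(\delta)$ in $L^2$. Both sets of coefficients solve the elliptic system $\mathrm{Ric}=0$ in harmonic coordinates, with uniform bounds on their derivatives. So their difference solves a linear elliptic system, and it is $O(\delta)$ in $C^2$ on a smaller ball.

It follows that the $K_j$ of $g$ at $F(o)$ are within $C\delta$ of those of $g_q$ at a point near $o$. Comparing their sizes gives $r(F(o))=|x|+O(1)$. Since $K_2=K_3$ for $g_q$, \eqref{split} then gives $\delta\geq c|x|e^{-|x|}$. This completes the proof of Theorem~\ref{first}. \qed

\end{document}
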